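\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\ber}{\operatorname{ber}}

\begin{document}

\title[Supercharacter rings and the Duflo--Serganova functor]{Supercharacter rings and the Duflo--Serganova functor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoyt and Reif showed that the Duflo--Serganova functor acts by evaluation on the supercharacter ring of a finite-dimensional contragredient Lie superalgebra. They determined the kernel and image of this map from the Sergeev--Veselov description of the ring. We give a short proof of their results which does not need that description. The kernel is obtained, for all types at once, from a maximal weight argument in category $\cO$. Surjectivity for the classical supergroups is obtained from one matrix factorization.
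\end{abstract}

\maketitle

\section{Introduction}

To an odd element $x$ of a Lie superalgebra $\g$ with $[x,x]=0$, Duflo and Serganova \cite{DS} attached a tensor functor
\[
DS_x\colon M\longmapsto M_x=\ker_M x/xM
\]
from $\g$-modules to modules over a smaller superalgebra $\g_x$. It has been used to compute superdimensions \cite{HW} and Grothendieck rings \cite{IRS}, and many further applications are surveyed in \cite{GHSS}.

Hoyt and Reif \cite{HR} proved three theorems about this functor for finite-dimensional contragredient $\g$. First, it induces a homomorphism $ds_x$ of supercharacter rings, given by restriction of functions. Second, when $x$ is a root vector, the kernel of $ds_x$ has a basis of elements $k(\lambda)$ modelled on the supercharacters of Kac modules. Third, $ds_x$ is surjective for the supergroups $GL(m|n)$, $SL(m|n)$ and $OSP(M|2n)$.

The first theorem is a short computation. The difficulty in the other two is to produce enough modules, and \cite{HR} takes them from the description of the supercharacter ring by Sergeev and Veselov \cite{SV}. That description rests on Kac's classification of highest weights and on an analysis of each type. Gorelik \cite{Go} has since given another proof of it. Alternatively, $k(\lambda)$ can be realized as the Euler characteristic of a line bundle on a flag supervariety \cite{Pe,GS}; the effect of $ds_x$ on Euler characteristics is studied in \cite{GH}.

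We prove the three theorems (Theorems \ref{thm:ds}, \ref{thm:kernel} and \ref{thm:onto}) without the Sergeev--Veselov theorem, the classification of highest weights, or sheaf cohomology. The kernel rests on one observation, Proposition \ref{prop:key}: if a Weyl group invariant finite sum is an integer combination of Verma supercharacters, then it is an integer combination of finite-dimensional supercharacters. Its proof takes two paragraphs and is the same for every $\g$. It applies at once to $k(\lambda)$, which is a signed sum of Verma supercharacters by definition. We have not seen this route to the kernel elsewhere.

The other ingredients have earlier sources. The proof of Theorem \ref{thm:ds} and the divisibility step in Lemma \ref{lem:div} follow \cite{HR}. Testing finite-dimensionality one even root at a time, by changing the Borel subalgebra, is a standard method \cite{S}. Our proof of surjectivity is a shortened form of Sergeev's argument for $GL(m|n)$ \cite{Se}, whose induction goes back to Stembridge \cite{St}. We replace the inductive proof of Sergeev's determinant identity by a matrix factorization, and we treat the linear and orthosymplectic groups together.

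We also recover the images found in \cite{HR} for the Lie superalgebras themselves, including the exceptional ones. Two statements in the arXiv text of \cite{HR} need a small correction: the kernel for $\mathfrak{gl}(1|1)$ and one generator of the image for $F(4)$. See Remarks \ref{rem:gl11} and \ref{rem:F4}.

\section{Preliminaries}

\subsection{Lie superalgebras}

Let $\g$ be one of the complex Lie superalgebras $\mathfrak{gl}(m|n)$, $\mathfrak{sl}(m|n)$ with $m\ne n$, $\mathfrak{osp}(M|2n)$, $D(2,1;a)$, $F(4)$, $G(3)$. Fix a Cartan subalgebra $\h\subset\g_{\bar0}$ and a nondegenerate invariant form. Let $\Delta=\Delta_{\bar0}\sqcup\Delta_{\bar1}$ be the set of roots, $\Delta_{iso}$ the set of isotropic roots, $W$ the Weyl group, $Q$ the root lattice and $p\colon Q\to\Z/2$ the parity. An even root $\alpha$ has a coroot $h_\alpha$ and a reflection $s_\alpha$. Put
\[
P=\{\lambda\in\h^*\mid\lambda(h_\alpha)\in\Z\text{ for all }\alpha\in\Delta_{\bar0}\}\supset Q.
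\]
We use two facts that can be read from the lists of roots \cite{CW,Mu}.
\begin{itemize}
\item[(R1)] The roots proportional to an even root $\alpha$ are $\pm\alpha$ and possibly $\pm\alpha/2$. These halves are exactly the non-isotropic odd roots.
\item[(R2)] If $\beta\in\Delta_{iso}$, then $\Delta\cap\C\beta=\{\pm\beta\}$ and $\Delta_{iso}=W\beta\cup-W\beta$. Unless $\g=\mathfrak{gl}(1|1)$, there is an even root $\alpha$ with $\beta(h_\alpha)=\pm1$.
\end{itemize}

Fix any positive system $\Delta^+$. Let $\Pi$ be the set of simple roots of $\Delta_{\bar0}^+$, and let $P^+\subset P$ be the set of $\g_{\bar0}$-dominant weights. Let $\rho_{\bar0}$, $\rho_{\bar1}$, $\rho_{iso}$ be the half-sums of the positive even, odd and isotropic roots. Put
\[
\rho=\rho_{\bar0}-\rho_{\bar1},\qquad R_i=\prod_{\alpha\in\Delta_i^+}(1-e^{-\alpha}),\qquad R=R_{\bar0}/R_{\bar1}.
\]
All other positive systems below have the same even part $\Delta_{\bar0}^+$. For $\alpha\in\Pi$, we call such a system \emph{$\alpha$-adapted} if $\alpha$ or $\alpha/2$ is one of its simple roots.

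\begin{lem}\label{lem:adapted}
For each $\alpha\in\Pi$ there is an $\alpha$-adapted positive system. Moreover, $\rho_{iso}\in P$ and $0<(\rho+\rho_{iso})(h_\alpha)\le1$.
\end{lem}

\begin{proof}
Choose a real functional $\gamma$ on the real span of $\Delta$ which is zero on $\alpha$, positive on $\Pi\setminus\{\alpha\}$, and nonzero on all roots not proportional to $\alpha$. Perturbing $\gamma$ to be slightly positive on $\alpha$ gives an $\alpha$-adapted system. Since $\gamma\circ s_\alpha=\gamma$, the reflection $s_\alpha$ permutes its positive roots not proportional to $\alpha$. So for this system $\rho_{iso}(h_\alpha)=0$, and $(\rho+\rho_{iso})(h_\alpha)$ is $\frac12$ or $1$ according as $\alpha/2$ is a root or not. Returning to $\Delta^+$ changes $\rho_{iso}$ by an element of $Q$, and by (R1) it does not change $\rho+\rho_{iso}$.
\end{proof}

\subsection{Supercharacter rings and category $\cO$}

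The supercharacter of a module $M$ is $\sch M=\sum_\mu(\dim M^\mu_{\bar0}-\dim M^\mu_{\bar1})e^\mu$, where $M^\mu$ is the generalized weight space. The supercharacters of finite-dimensional modules form the \emph{supercharacter ring} $\J_\g\subset\Z[P]^W$. A simple module is determined up to parity by its highest weight. Hence $\J_\g$ is the Grothendieck ring modulo the relations which make parity shift act by $-1$. For a supergroup $G$ we define $\J_G\subset\J_\g$ in the same way, using $G$-modules. We regard elements of $\Z[\h^*]$ as functions on $\h$.

Let $\cO$ be the category of $\g$-modules with weights in $P$ which lie in the BGG category of $\g_{\bar0}$. Its objects have finite length, since they do so over $\g_{\bar0}$ \cite[\S1.11]{Hu}. By the PBW theorem it contains the Verma modules $M(\lambda)$, $\lambda\in P$, and $\sch M(\lambda)=e^\lambda R^{-1}$. The weights of an object of $\cO$ lie in finitely many sets $\nu-\Z_{\ge0}\Delta^+_{\bar0}$. So a simple object has a highest weight for \emph{each} of our positive systems, and that weight determines it up to parity.

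For $\alpha\in\Pi$, call $L\in\cO$ \emph{$\alpha$-finite} if $\g_{-\alpha}$ acts on it locally nilpotently. In that case $L$ is a sum of finite-dimensional modules over the $\mathfrak{sl}(2)$ of $\alpha$, so its set of weights and its supercharacter are $s_\alpha$-invariant. The next lemma is standard.

\begin{lem}\label{lem:finite}
Let $L\in\cO$ be simple.
\begin{enumerate}
\item If the highest weight $\mu$ of $L$ for an $\alpha$-adapted system satisfies $\mu(h_\alpha)\ge0$, then $L$ is $\alpha$-finite.
\item If $L$ is $\alpha$-finite for all $\alpha\in\Pi$, then $L$ is finite-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v$ be the highest weight vector. The root spaces of the multiples of $\alpha$ generate a copy $\mathfrak a$ of $\mathfrak{sl}(2)$ or $\mathfrak{osp}(1|2)$. If $\beta$ is a positive root not proportional to $\alpha$, then $\g_\beta$ kills $U(\mathfrak a)v$, because no weight $\mu-c\alpha+\beta$ lies below $\mu$. A proper nonzero $\mathfrak a$-submodule of $U(\mathfrak a)v$ would therefore contain a second highest weight vector of $L$. Thus $U(\mathfrak a)v$ is simple with highest weight $\mu(h_\alpha)\in\Z_{\ge0}$, and so it is finite-dimensional. The vectors killed by a power of $\g_{-\alpha}$ form a $\g$-submodule, which contains $v$.

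(2) The set of weights of $L$ is $W$-stable, and each set $\nu-\Z_{\ge0}\Delta^+_{\bar0}$ contains finitely many dominant weights.
\end{proof}

\subsection{The Duflo--Serganova functor}\label{sec:DS}

Let $x\in\g_{\bar1}$ with $[x,x]=0$, and let $\g^x$ be its centralizer. The ideal $[x,\g]$ of $\g^x$ acts by zero on $M_x$, so $M_x$ is a module over $\g_x=\g^x/[x,\g]$.

We recall the description of $\g_x$ from \cite[Theorem 4.2, Lemma 6.3]{DS}. Up to conjugation, $x=x_{\beta_1}+\dots+x_{\beta_k}$, where the $\beta_i$ are linearly independent, mutually orthogonal isotropic roots and $0\ne x_{\beta_i}\in\g_{\beta_i}$. We always take $x$ in this form. Then $\g_x$ embeds in $\g^x$ as a complement to $[x,\g]$, with Cartan subalgebra $\h_x\subset\h$, and
\[
\h^x:=\bigcap_i\ker\beta_i=\h_x\oplus\bigoplus_i\C h_{\beta_i}.
\]
Here $h_{\beta_i}\in[x,\g]$ corresponds to $\beta_i$ under the invariant form.

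\section{The Duflo--Serganova functor and the supercharacter ring}

In this section we construct $ds_x$ and identify it with restriction.

\begin{thm}\label{thm:ds}
The rule $\sch M\mapsto\sch M_x$ defines a ring homomorphism $ds_x\colon\J_\g\to\J_{\g_x}$. For $f\in\J_\g$, the function $f|_{\h^x}$ is the pullback of $ds_xf$ along the projection $\h^x\to\h_x$. Thus $ds_xf=f|_{\h_x}$, and $ds_xf$ is also obtained from $f$ by the substitution $e^{\beta_1}=\dots=e^{\beta_k}=1$.
\end{thm}

\begin{proof}
The filtration $xM\subset\ker_Mx\subset M$ is $\h^x$-stable, and $x$ induces an odd $\h^x$-isomorphism $M/\ker_Mx\to xM$. These two layers cancel in the supercharacter, so $M$ and $M_x$ have the same supercharacter on $\h^x$. The $h_{\beta_i}$ act by zero on $M_x$, which gives the pullback formula. Restriction to $\h_x$ is well defined on $\J_\g$ and is a ring homomorphism.
\end{proof}

In particular, $ds_xf=0$ if and only if $f$ vanishes on $\h^x$. For example, if $x$ is a root vector of $\eps_1-\delta_1$, then $ds_x$ is the substitution $e^{\eps_1}=e^{\delta_1}=t$, and the result does not depend on $t$.

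\section{The kernel of the ring homomorphism}

In this section $\beta$ is an isotropic root and $0\ne x\in\g_\beta$. We show that the kernel of $ds_x$ consists of the $W$-invariant $f$ for which $Rf$ is a finite sum, and we deduce a basis.

\begin{defn}
For $w\in W$ and $\lambda\in P$, put $\chi(w)=(-1)^{l(w)+p(w\rho-\rho)}$ and
\[
k(\lambda)=R^{-1}\sum_{w\in W}\chi(w)\,e^{w(\lambda+\rho)-\rho}.
\]
\end{defn}

The function $e^\rho R$ is a product of factors $(e^{\alpha/2}-e^{-\alpha/2})^{\pm1}$, one for each positive root. So $w$ multiplies it by $(-1)^{l(w)+N}$, where $N$ is the number of positive odd roots that $w$ makes negative. As $w\rho_{\bar1}-\rho_{\bar1}$ is a sum of $N$ odd roots, we get
\begin{equation}\label{eq:sign}
w(e^\rho R)=\chi(w)\,e^\rho R,\qquad\text{and hence}\qquad k(\lambda)=\sum_{w\in W}w\bigl(e^\lambda R_{\bar1}/R_{\bar0}\bigr).
\end{equation}
By Weyl's character formula, $\sum_ww(e^\nu/R_{\bar0})$ is zero or $\pm$ a character of $\g_{\bar0}$ for every $\nu\in P$. Thus $k(\lambda)\in\Z[P]^W$, and its support lies in $\lambda+Q$.

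The following proposition takes the place of the Sergeev--Veselov theorem.

\begin{prop}\label{prop:key}
If $f\in\Z[P]^W$ and $Rf\in\Z[P]$, then $f\in\J_\g$.
\end{prop}

\begin{proof}
The hypothesis says that $f$ is a finite integer combination of Verma supercharacters. Taking composition series, write $f=\sum c_L\sch L$ as a finite sum with $c_L\ne0$, where the $L\in\cO$ are simple and pairwise distinct up to parity. By Lemma \ref{lem:finite}(2), it suffices to show that every $L$ is $\alpha$-finite for every $\alpha\in\Pi$.

Suppose that this fails for some $\alpha$, and discard the $\alpha$-finite terms. The remaining sum $f'$ is still $s_\alpha$-invariant. Pass to an $\alpha$-adapted positive system, and choose a remaining $L$ whose highest weight $\mu$ is maximal. Then $e^\mu$ has coefficient $\pm c_L\ne0$ in $f'$. So $s_\alpha\mu=\mu-\mu(h_\alpha)\alpha$ is also a weight of a remaining module. By maximality of $\mu$, this forces $\mu(h_\alpha)\ge0$. Then $L$ is $\alpha$-finite by Lemma \ref{lem:finite}(1), a contradiction.
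\end{proof}

To treat supergroups at the same time, call a group $X$ with $Q\subset X\subset P$ \emph{admissible} if $X\cap\C\beta=\Z\beta$. Such an $X$ is $W$-stable, so by (R2) the condition does not depend on $\beta$. Also by (R2), it holds automatically when $\g\ne\mathfrak{gl}(1|1)$. It holds for the character lattice of $GL(1|1)$ as well.

\begin{lem}\label{lem:div}
Let $X$ be admissible. For $f\in\Z[X]^W$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ vanishes on $\ker\beta$;
\item[(b)] $\prod_{\alpha\in\Delta_{iso}^+}(1-e^{-\alpha})$ divides $f$ in $\Z[X]$;
\item[(c)] $Rf\in\Z[X]$.
\end{itemize}
\end{lem}

\begin{proof}
Restriction to $\ker\beta$ maps $\Z[X]$ to the domain $\Z[\h^*/\C\beta]$. By admissibility its kernel is generated by $1-e^{-\beta}$, which is therefore a prime element. By (R2), it divides $1-e^{-\alpha}$ for no root $\alpha\ne\pm\beta$. The same holds for every isotropic root.

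If (a) holds, then by $W$-invariance and (R2), $f$ is divisible by each of the non-associate primes in (b), and so by their product. If (b) holds, then so does (c): by (R1), each remaining factor $1-e^{-\alpha}$ of $R_{\bar1}$ divides the factor $1-e^{-2\alpha}$ of $R_{\bar0}$. If (c) holds, then $1-e^{-\beta}$ divides $R_{\bar1}\cdot Rf=R_{\bar0}f$ but not $R_{\bar0}$, which gives (a).
\end{proof}

\begin{thm}\label{thm:kernel}
If $\g\ne\mathfrak{gl}(1|1)$, then $\{k(\lambda)\mid\lambda\in P^++\rho_{iso}\}$ is a $\Z$-basis of the kernel of $ds_x\colon\J_\g\to\J_{\g_x}$. More generally, for any $\g$ and any admissible $X$, the $k(\lambda)$ with $\lambda\in X\cap(P^++\rho_{iso})$ form a $\Z$-basis of $\ker ds_x\cap\Z[X]$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ds}, Proposition \ref{prop:key} and Lemma \ref{lem:div},
\[
\ker ds_x\cap\Z[X]=\{f\in\Z[X]^W\mid Rf\in\Z[X]\}.
\]
This group contains $k(\lambda)$ for every $\lambda\in X$.

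Let $f$ belong to it. Then $F=e^\rho Rf$ is a finite sum supported on $\rho+X$, and $wF=\chi(w)F$ by \eqref{eq:sign}. Suppose that $\nu\in\rho+X$ is fixed by $s_\alpha$ for some $\alpha\in\Pi$. Then $\rho(h_\alpha)\in\Z$, so $s_\alpha\rho-\rho\in\Z\alpha$ is even and $\chi(s_\alpha)=-1$. Hence $e^\nu$ does not occur in $F$. The support of $F$ therefore consists of orbits of strictly dominant weights, and $F$ is uniquely an integer combination of the sums
\[
\sum_{w\in W}\chi(w)e^{w(\lambda+\rho)}=e^\rho R\,k(\lambda),\qquad\lambda\in X,\quad\lambda+\rho\text{ strictly dominant}.
\]
By Lemma \ref{lem:adapted}, the weight $\lambda+\rho=(\lambda-\rho_{iso})+(\rho+\rho_{iso})$ is strictly dominant exactly when $\lambda-\rho_{iso}\in P^+$. The first assertion is the case $X=P$.
\end{proof}

Let $G$ be $GL(m|n)$, $SL(m|n)$ or $SOSP(M|2n)$, with character lattice $X$. A simple finite-dimensional $\g$-module integrates to $G$ exactly when its weights lie in $X$, so $\J_G=\J_\g\cap\Z[X]$. Thus Theorem \ref{thm:kernel} also gives a basis of the kernel of $ds_x$ on $\J_G$.

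\begin{rem}\label{rem:gl11}
The exception is necessary. For $\mathfrak{gl}(1|1)$ we have $P=\h^*$, and, taking $\beta$ positive, $k(\lambda)=e^\lambda(1-e^{-\beta})$. The simple modules have supercharacters $\pm k(\lambda)$ for $\lambda\notin\C\beta$, and $\pm e^{c\beta}$ for $c\in\C$. To get a basis of the kernel, one must adjoin to the $k(\lambda)$ the elements $e^{c\beta}-1$, with $c$ running over representatives of the nonzero classes in $\C/\Z$.
\end{rem}

\section{The image of the ring homomorphism}

\subsection{The classical supergroups and their Lie superalgebras}

In this section $G$ is $GL(m|n)$, $SL(m|n)$ with $m\ne n$, or $OSP(M|2n)$ with $m=\lfloor M/2\rfloor$. We allow $mn=0$. We show that $\J_G$ has generators which $ds_x$ carries to the corresponding generators of $\J_{G_x}$.

Let $X$ be the character lattice, spanned by $\eps_1,\dots,\eps_m,\delta_1,\dots,\delta_n$, and put $x_i=e^{\eps_i}$, $y_j=e^{\delta_j}$. In the two linear cases put
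\[
u_i=x_i,\qquad v_j=y_j,\qquad\ber=\frac{x_1\cdots x_m}{y_1\cdots y_n}.
\]
In the orthosymplectic case put $u_i=x_i+x_i^{-1}$ and $v_j=y_j+y_j^{-1}$.

Let $A_G\subset\Z[X]$ be the ring of elements invariant under permutations of the $x_i$ and of the $y_j$, and, for $OSP$, under inversion of each variable. These symmetries come from $G_{\bar0}$, so $\J_G\subset A_G$. For $GL$ the ring $A_G$ consists of the Laurent polynomials symmetric separately in $u$ and in $v$. For $OSP$ it consists of the polynomials with this symmetry. For $SL$ it is the image of $A_{GL}$ under $\ber\mapsto1$, since orbit sums map to orbit sums. The element
\[
D=\prod_{i,j}(u_i-v_j)\in A_G
\]
equals the product in Lemma \ref{lem:div}(b), up to a unit of $\Z[X]$.

Let $V$ be the natural module. Let $C_G\subset\J_G$ be the subring generated by all $\sch S^rV$ and $\sch S^rV^*$, together with $\ber^{\pm1}$ in the linear cases. The series $\sum_r(\sch S^rV)\,t^r$ equals
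\begin{equation}\label{eq:gen}
\frac{\prod_j(1-v_jt)}{\prod_i(1-u_it)}\qquad\text{or}\qquad\frac{\prod_j(1-v_jt+t^2)}{(1-t)^{M-2m}\prod_i(1-u_it+t^2)}
\end{equation}
in the linear and orthosymplectic cases respectively. For $V^*$, invert all $x_i$ and $y_j$.

For $GL(m|n)$, the next lemma is due to Sergeev \cite{Se}.

\begin{lem}\label{lem:det}
We have $D\cdot A_G\subset C_G$.
\end{lem}

\begin{proof}
The case of $SL$ follows from that of $GL$ by setting $\ber=1$. In the other cases put $\varphi(z)=\prod_i(z-u_i)$ and $\psi(z)=\prod_j(z-v_j)$. The expansion of $\psi/\varphi$ at $z=\infty$ has coefficients in $C_G$. For $GL$, this follows from \eqref{eq:gen} with $t=z^{-1}$. For $OSP$, take $z=t+t^{-1}$, so that $t=z^{-1}+z^{-3}+\cdots$ has integer coefficients. For $GL$, the expansion at $z=0$ is $\pm\ber^{-1}\sum_r(\sch S^rV^*)z^r$, and it too has coefficients in $C_G$.

Let $d$ range over $\Z$ for $GL$ and over $\Z_{\ge0}$ for $OSP$. The residue theorem for $z^d\psi/\varphi$ gives
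\[
H_d:=\sum_{l=1}^mu_l^d\,\frac{\psi(u_l)}{\varphi'(u_l)}\in C_G.
\]
For any $d_1,\dots,d_m$ in this range, we have a factorization of $m\times m$ matrices
\[
\bigl(H_{d_i+j-1}\bigr)_{i,j}=\bigl(u_l^{d_i}\bigr)_{i,l}\cdot\operatorname{diag}\Bigl(\frac{\psi(u_l)}{\varphi'(u_l)}\Bigr)\cdot\bigl(u_l^{j-1}\bigr)_{l,j}.
\]
Since $\prod_l\psi(u_l)=D$ and $\prod_l\varphi'(u_l)=\pm\det(u_l^{j-1})^2$, taking determinants gives
\[
D\cdot\frac{\det(u_l^{d_i})}{\det(u_l^{j-1})}\in C_G.
\]
These quotients are the Schur functions. They span the ring $\Lambda$ of symmetric Laurent polynomials (for $OSP$, polynomials) in $u$. Thus $D\Lambda\subset C_G$.

Finally, $C_G$ and $\Lambda$ together generate $A_G$. Indeed, the ring they generate contains the coefficients of $\psi=\varphi\cdot(\psi/\varphi)$, and for $GL$ it contains $(v_1\cdots v_n)^{-1}=\ber\cdot(u_1\cdots u_m)^{-1}$. Hence $DA_G=C_G\cdot D\Lambda\subset C_G$.
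\end{proof}

Let $x$ be as in Section \ref{sec:DS}. After conjugating by $G_{\bar0}$, we may assume that $\beta_i=\pm(\eps_i-\delta_i)$ for $i\le k$. Then $G_x$ is the subgroup $GL(m-k|n-k)$, $SL(m-k|n-k)$ or $OSP(M-2k|2n-2k)$ acting on the remaining coordinates. By Theorem \ref{thm:ds}, $ds_x$ is the substitution $x_i=y_i=1$ for $i\le k$.

\begin{thm}\label{thm:onto}
We have $C_G=\J_G=\J_\g\cap A_G$. For every $x\in\g_{\bar1}$ with $[x,x]=0$, the homomorphism $ds_x\colon\J_G\to\J_{G_x}$ is surjective.
\end{thm}

\begin{proof}
Under the substitution, the factors with index at most $k$ cancel in \eqref{eq:gen} and in $\ber$. So $ds_x(C_G)=C_{G_x}$, and the second assertion follows from the first.

Since $C_G\subset\J_G\subset\J_\g\cap A_G$, it remains to show that each $f\in\J_\g\cap A_G$ lies in $C_G$. We use induction on $\min(m,n)$. If $mn=0$, then $D=1$ and Lemma \ref{lem:det} applies. Otherwise take $0\ne x\in\g_{\eps_1-\delta_1}$. By induction,
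\[
ds_xf\in\J_{\g_x}\cap A_{G_x}=C_{G_x}=ds_x(C_G).
\]
After subtracting an element of $C_G$, we may assume that $ds_xf=0$. Then $D$ divides $f$ by Theorem \ref{thm:ds} and Lemma \ref{lem:div}. The quotient has the symmetries shared by $f$ and $D$, so $f\in DA_G\subset C_G$.
\end{proof}

\begin{cor}
Let $x\ne0$. The image of $ds_x\colon\J_\g\to\J_{\g_x}$ is $\J_{G_x}$ for $\g=\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(M|2n)$. For $\g=\mathfrak{gl}(m|n)$ it is $\sum_{c\in\C}\ber^c\J_{G_x}$, where $\ber$ is the Berezinian of $G_x$.
\end{cor}

\begin{proof}
The image contains these rings, by Theorem \ref{thm:onto} and because $\mathfrak{gl}(m|n)$ has the one-dimensional modules $\ber^c$.

Conversely, let $L$ be simple with $ds_x(\sch L)\ne0$. By Theorem \ref{thm:ds}, $L$ has a weight $\nu=\sum a_i\eps_i+\sum b_j\delta_j$ orthogonal to $\beta_1$, that is, with $a_1+b_1=0$. Since $\nu\in P$, all $a_i-a_1$ and $b_j-b_1$ are integers. For $\mathfrak{osp}$ we also have $b_1\in\Z$, so $\nu\in X$. In the linear cases $\nu-a_1(\sum\eps_i-\sum\delta_j)\in X$, and the subtracted term is zero on $\mathfrak{sl}(m|n)$. So, after a twist by $\ber^{-a_1}$ in the case of $\mathfrak{gl}$, we have $\sch L\in\Z[X]^W$.

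Its restriction to $\h_x$ lies in $A_{G_x}$. This needs comment only for $\mathfrak{osp}(2m|2n)$, where we invert $x_i$, $i>k$, by the element of $W$ that inverts both $x_1$ and $x_i$. Hence $ds_x(\sch L)\in\J_{\g_x}\cap A_{G_x}=\J_{G_x}$.
\end{proof}

\subsection{The exceptional Lie superalgebras}

Let $\g$ be $G(3)$, $F(4)$ or $D(2,1;a)$, and let $x\ne0$. Up to conjugation, $x$ is a root vector of an isotropic root $\beta$ of our choice. By Theorem \ref{thm:ds}, each $ds_xf$ is supported on the image $Y\cong(P\cap\beta^\perp)/\Z\beta$ of $P\cap\beta^\perp$ in $\h_x^*$. It is invariant under the Weyl group $W_x$ of $\g_x$, and under $-1$ because $-1\in W$. There are no other constraints.

\begin{prop}
The image of $ds_x$ is the ring of elements of $\Z[Y]$ invariant under $W_x$ and $-1$.
\end{prop}

\begin{proof}
We find generators of this ring in the image.

\emph{$G(3)$.} Take $\beta=\eps_3+\delta$. Modulo $\Z\beta$, an element of $P\cap\beta^\perp$ is a weight of $G_2$ orthogonal to $\eps_3$. So $Y=\Z\eta$, where $\eta=\eps_1-\eps_2$ is a root of $\g_x=\mathfrak{sl}(2)$. The invariants form $\Z[e^\eta+e^{-\eta}]$, and $ds_x(\sch\g)=e^\eta+1+e^{-\eta}$.

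\emph{$F(4)$.} Take $\beta=\frac12(\eps_1+\eps_2+\eps_3-\delta)$. Modulo $\Z\beta$, an element of $P\cap\beta^\perp$ is a weight of $B_3$ with coordinate sum zero, and hence with integer coordinates. So $Y$ is the root lattice of $\g_x=\mathfrak{sl}(3)$. This is the weight lattice of $G_2$, whose Weyl group is generated by $W_x$ and $-1$. The invariants therefore form $\Z[m_1,m_2]$, where $m_1$ and $m_2$ are the sums of $e^\nu$ over the short and the long roots of $G_2$. The modules $\g$ and $\Lambda^2\g$ give the characters of $\mathfrak{sl}(3)$ and $\Lambda^2\mathfrak{sl}(3)$, which are $m_1+2$ and $m_2+3m_1+4$.

\emph{$D(2,1;a)$.} The even roots are $\pm2\eps_i$, and the numbers $\sigma_i=(\eps_i,\eps_i)$ are proportional to $1,a,-1-a$ in some order. Put $\theta_i=\eps_1+\eps_2+\eps_3-2\eps_i$ and take $\beta=\theta_1$. Then
\[
Y\cong\{r\eps_2+s\eps_3\mid r,s\in\Z,\ r\sigma_2+s\sigma_3=0\}.
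\]
If $a\notin\mathbb Q$, then $Y=0$ and the image is $\Z$. If $a\in\mathbb Q$, number the $\eps_i$ so that $\sigma_2/\sigma_3<0$. Then $Y=\Z\eta$ with $\eta=r\eps_2+s\eps_3$ and $r,s>0$, and the invariants form $\Z[e^\eta+e^{-\eta}]$.

Let $L$ be the simple module with highest weight
\[
\lambda=\eta-\beta=\eps_1+(r-1)\eps_2+(s-1)\eps_3
\]
for the simple roots $\theta_1,\theta_2,\theta_3$. Since $(\lambda,\theta_1)=0$, the space $\g_{-\theta_1}$ kills the highest weight vector. So the odd reflection in $\theta_1$, which makes $2\eps_2$ and $2\eps_3$ simple, keeps the highest weight $\lambda$. The odd reflection in $\theta_2$ makes $2\eps_1$ simple and gives highest weight $\lambda$ or $\lambda-\theta_2$. By Lemma \ref{lem:finite}, $L$ is finite-dimensional. Its only weight in $\eta+\Z\beta$ is $\lambda$. It has no weight in $c\eta+\Z\beta$ for $c\ge2$, since $\eta$ has a positive $\theta_2$-coordinate. Hence $ds_x(\sch L)=\pm(e^\eta+e^{-\eta})$ plus a constant.
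\end{proof}

\begin{rem}\label{rem:F4}
For $F(4)$, the generators listed in \cite[Section 5.2]{HR} are $m_1$ and $m_1^2-2m_1-2m_2-6$. They generate $\Z[m_1,2m_2]$, so they give the whole image only after $2$ is inverted.
\end{rem}

\end{document}
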